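\documentclass[11pt, a4paper, oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\boD}{\mathcal{D}}
\newcommand{\boE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\lmin}{\underline{\ell}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Leb}{Leb}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

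\title[Concentration for coupled map lattices]{Space-time subgaussian concentration for coupled map lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that weakly coupled lattices of piecewise expanding interval maps
satisfy McDiarmid's inequality, jointly in space and time and in every
dimension. No Markov partition is assumed.
\end{abstract}

\maketitle

Consider finitely many independent random variables $X_u$, and a function $K$
of these variables which moves by at most $L_u$ when $X_u$ alone is modified.
McDiarmid's inequality~\cite{McD} states that
\begin{equation}
\label{eq:mcd}
  \E\, e^{K-\E K}\leq e^{M\sum L_u^2},
\end{equation}
with $M=1/8$. Its strength is that $K$ need not have any additive structure.

Deterministic systems can satisfy~\eqref{eq:mcd} too, if $K$ is a separately
Lipschitz function of the successive points of an orbit. This was proved for
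piecewise expanding interval maps by Collet, Mart\'inez and
Schmitt~\cite{CMS}, and for Young towers with exponential tails by Chazottes
and Gou\"ezel~\cite{CG}. Dedecker and Gou\"ezel~\cite{DG} turned the latter
argument into a probabilistic one, and obtained~\eqref{eq:mcd} for all
geometrically ergodic Markov chains.

Coupled map lattices are infinite-dimensional systems that these results do
not reach. They appear among the open problems in Chazottes' survey on
concentration in dynamics~\cite{Cha}. When the local map is a smooth expanding
circle map, the lattice can be coded by a Gibbs field~\cite{BS,BrK}, and a
space-time large deviation principle is known~\cite{BBA}. When it is only
piecewise expanding, no such description is available in general. In this
case, Keller and Liverani~\cite{KL} proved that the SRB measure is unique and
mixes exponentially in space and time. Bardet, Gou\"ezel and Keller~\cite{BGK}
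then obtained central and local limit theorems for time averages of local
observables. As far as we know, no inequality of the form~\eqref{eq:mcd} has
been proved for these lattices, nor a large deviation bound whose exponent is
the space-time volume. The criteria for random fields, based on Dobrushin's
condition~\cite{Kul}, on couplings~\cite{CCKR} or on finitary
codings~\cite{CGT}, have not been verified for them.

The purpose of this note is to establish~\eqref{eq:mcd} for the lattices of
Keller and Liverani, with $u$ running over space and time. We follow the
strategy of~\cite{DG}. A loss of memory estimate is available only from a
family of good states, so one conditions up to the next return to this family
instead of using the natural filtration.

\bigskip

Let us describe the model. We write $\abs{j}$ for the sup norm of $j\in\Z^d$,
and $\abs{u}=\abs{j}+\abs{t}$ for a space-time point $u=(j,t)$.

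\begin{definition}
\label{def:cml}
Let $J_1,\dotsc,J_q$ be a partition of $[0,1]$ into intervals. Let
$\tau:[0,1]\to[0,1]$ be a map whose restriction to each $J_a$ has a $C^2$
extension to $\overline{J_a}$, with $\abs{\tau'}\geq\lambda>2$. Assume that
$\tau$ has a unique absolutely continuous invariant probability measure, and
that this measure is mixing.

A \emph{coupling of range $r\geq 1$ and strength $\epsilon$} is a map $\Phi$
from $\Omega=[0,1]^{\Z^d}$ to itself such that each $\Phi_j(x)-x_j$ depends
only on $(x_i)_{\abs{i-j}\leq r}$ and has $C^2$ norm at most $\epsilon$. The
\emph{coupled map lattice} is $T=\Phi\circ T_0$, where $(T_0x)_j=\tau(x_j)$.
\end{definition}

The usual example is the diffusive coupling, which replaces $x_j$ with a convex
combination of $x_j$ and its neighbors. Translation invariance is not required.

For a finite set $\Lambda\subset\Z^d$ and a function $f$ on $[0,1]^\Lambda$,
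extended by zero to $\R^\Lambda$, put
\[
  \var_j f=\sup\Bigl\{\int f\,\partial_j\varphi \ :\ \varphi\in C^1(\R^\Lambda),\ \abs{\varphi}\leq 1\Bigr\}.
\]
A measure on $\Omega$ has \emph{bounded variation} if its finite-dimensional
marginals have densities for which all the $\var_j$ are uniformly bounded. For
small $\epsilon$, the map $T$ has a unique invariant probability measure $\mu$
of bounded variation, its SRB measure~\cite{KL}. (We allow $\tau$ to have
jumps. Existence then follows as usual from~\eqref{eq:LY} below, and uniqueness
is recovered in the first step of the proof.)

For $u=(j,t)\in\Z^d\times\N$, let $X_u=(T^tx)_j$. The \emph{symbol} $a_u$ is
the index such that $X_u\in J_{a_u}$. Define a distance on $[0,1]$ by
$\varrho(x,x')=\abs{x-x'}$ if $x$ and $x'$ lie in the same $J_a$, and
$\varrho(x,x')=1$ otherwise. A functional $K$ of the trajectory is
\emph{separately Lipschitz}, with summable constants $L_u$, if
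\begin{equation}
\label{eq:lip}
  \abs{K(X)-K(X')}\leq \sum_u L_u\,\varrho(X_u,X'_u).
\end{equation}
This covers functionals that are separately Lipschitz for the usual distance,
as well as separately bounded functions of the symbols. Here is our result.

\begin{thm}
\label{thm:main}
There are constants $\epsilon_*>0$ and $M_0$, depending only on $\tau$, $d$ and
$r$, for which the following holds. Consider a coupled map lattice of strength
$\epsilon\leq\epsilon_*$. Let the initial condition be distributed according to
$\mu$, or to the product Lebesgue measure. Then every functional
satisfying~\eqref{eq:lip} obeys
\begin{equation}
\label{eq:main}
  \E\, e^{K-\E K}\leq e^{M_0\sum L_u^2}.
\end{equation}
Consequently, $\Pbb(\abs{K-\E K}>s)\leq 2\exp\bigl(-s^2/(4M_0\sum L_u^2)\bigr)$
for all $s>0$.
\end{thm}

Given the past symbols, the current configuration is spread over a curved
region of very high dimension, on which we have no control. Our good states are
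the uniform measures on boxes, whose coordinates are independent. The return to
a good state takes place in scale rather than in time: after applying $T$ to a
box, we reveal digits of each coordinate until the conditional law is uniform
on a box again.

Two difficulties are absent from~\cite{DG}. First, all sites have to return
simultaneously. We handle this with a Lyapunov function that is a product over
the sites; on a single site, it plays the role of the growth lemma for
billiards~\cite{CM}. Second, a return that needs $m$ digits has probability of
order $2^{-m}$, but it can disturb about $m^{d+1}$ space-time points. The
resulting bounds on the increments have no exponential moment. We therefore
interrupt the return after roughly $\log(1/L_u)$ digits, and replace the true
law with a slightly larger measure. This is where the reduction to small $L_u$
from~\cite{DG} is needed.

\begin{rmk}
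Assume that $g$ is Lipschitz, and let $W\subset\Z^d\times\N$ be any finite set.
Theorem~\ref{thm:main} gives
\[
  \mu\Bigl(\Bigl\lvert \sum_{u\in W}\bigl(g(X_u)-\E g(X_u)\bigr)\Bigr\rvert>s\abs{W}\Bigr)\leq 2e^{-c s^2\abs{W}},
\]
a bound of volume order. For functionals of time $0$ only, the theorem says
that the random field $\mu$ has subgaussian concentration. Finally, endow
$\Omega$ with a distance $\sum_j w_j\abs{x_j-x'_j}$, where $w$ is summable.
Taking $L_{j,t}=w_jL_t$, we obtain for $(\Omega,T,\mu)$ the concentration
inequality in the form considered in~\cite{CG,Cha}. All of this remains true
with $\varrho^\alpha$ in place of $\varrho$, for $\alpha\in(0,1)$ and with
$M_0$ depending on $\alpha$: only the first step of the proof is affected.
\end{rmk}

\begin{rmk}
The quantity $\sum L_u^2$ cannot be improved. Indeed, if $\Phi$ is the identity
and $\tau(x)=3x \bmod 1$, the symbols are i.i.d. Some restriction on the
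coupling is also natural, since a stronger coupling can produce a phase
transition~\cite{BaK}.
\end{rmk}

\bigskip

The proof relies on a loss of memory estimate, which we state in finite volume.
Until further notice, $T$ acts on $[0,1]^\Lambda$ for a finite set
$\Lambda\subset\Z^d$, with a coupling as in Definition~\ref{def:cml}. The
constants $C$ and $c>0$ may change from line to line. They never depend on
$\Lambda$ or on the functional under consideration.

Suppose that each $\Psi_j(x)-x_j$ has range $r$ and $C^2$ norm at most $\eta$
on the unit cube. Extending these functions one by one, we may assume that
$\Psi$ is defined on $\R^\Lambda$, with $C\eta$ in place of $\eta$. Expanding in
power series of the banded matrix $D\Psi-I$, we get the following. Given $b>0$,
if $\eta$ is small enough, then $\Psi$ is a diffeomorphism, and both matrices
$G=(D\Psi)^{-1}-I$ and $G=\log D\Psi$ satisfy
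\begin{equation}
\label{eq:neumann}
  \abs{G_{ij}}\leq C_b\,\eta\, e^{-b\abs{i-j}},\qquad
  \abs{\partial_kG_{ij}}\leq C_b\,\eta\, e^{-b(\abs{i-j}+\abs{i-k})}.
\end{equation}

We use two classical facts on the transfer operator $P_\tau$ of $\tau$. The
first is the Lasota--Yorke inequality~\cite{LY}, in the form
$\sum_a\var P_\tau(f\one_{J_a})\leq \frac2\lambda\var f+C\norm{f}_{L^1}$. The
second is the existence of $\alpha<1$ such that
$\norm{P_\tau^nf}_{L^1}\leq C\alpha^n\var f$ whenever $\int f=0$,
see~\cite{HK}. We take $\alpha>2/\lambda$, fix $\theta\in(1/2,1)$ with
$\theta^{2r}>\alpha$, and set
\[
  \norm{f}_j=\sum_i\theta^{\abs{i-j}}\var_if.
\]
Note that $2\norm{f}_{L^1}\leq\var_jf$. It follows that averaging $f$ over one
coordinate increases none of the $\var_k f$. Suppose that $f$ has zero integral
with respect to the coordinates in a set $Q$. Averaging them one after the
other, we can write
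\begin{equation}
\label{eq:telescope}
  f=\sum_{i\in Q}f_i,\qquad \int f_i\dd x_i=0,\qquad \var_kf_i\leq 2\var_kf\ \text{ for all }k.
\end{equation}

A \emph{symbolic function with constants $L_u$} is a function $H(x)$ of
finitely many symbols $a_u(x)$, defined for all arrays of symbols, which moves
by at most $L_u$ when $a_u$ is modified. To \emph{freeze} a symbol means to
replace it with $1$.

\begin{lem}
\label{lem:memory}
Let $\epsilon$ be small enough, and let $H$ be a symbolic function with
constants $L_u$. If $\int f\dd x_j=0$, then
\[
  \Bigl\lvert\int Hf\Bigr\rvert\leq C\norm{f}_j\sum_{i,s}L_{i,s}\,e^{-c(\abs{i-j}+s)}.
\]
\end{lem}

The proof is the decoupling argument of~\cite{KL}. We give it because we need
to keep track of the symbols, and to use a norm that is localized around $j$.

\begin{proof}
For a $C^1$ vector field $v$ and $\abs{\varphi}\leq1$, we have
\begin{equation}
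\label{eq:ibp}
  \Bigl\lvert\int f\sum_kv_k\,\partial_k\varphi\Bigr\rvert
  \leq\sum_k\bigl(\norm{v_k}_\infty\var_kf+\norm{\partial_kv_k}_\infty\norm{f}_{L^1}\bigr).
\end{equation}
Apply this to
$(\partial_i\varphi)\circ\Phi=\sum_k((D\Phi)^{-1})_{ki}\,\partial_k(\varphi\circ\Phi)$.
By~\eqref{eq:neumann}, we get $\norm{\Phi_*f}_j\leq(1+C\epsilon)\norm{f}_j$.
For an array $\mathbf a$ of symbols indexed by $\Lambda\times[0,N)$, let
$P_{\mathbf a}f$ be the image under $T^N$ of the restriction of $f$ to the
points having these symbols. Using the Lasota--Yorke inequality in each
coordinate and iterating, we obtain for small $\epsilon$
\begin{equation}
\label{eq:LY}
  \sum_{\mathbf a}\norm{P_{\mathbf a}f}_j\leq\alpha^N\norm{f}_j+C\norm{f}_{L^1}.
\end{equation}

Let $\tilde\Phi$ be the coupling in which $j$ is isolated: $\tilde\Phi_j(x)=x_j$,
and for $i\neq j$, $\tilde\Phi_i(x)$ is $\Phi_i$ evaluated with $x_j$ set to
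$0$. If $\Phi_s$ interpolates linearly from $\tilde\Phi$ to $\Phi$, then
$\partial_s(\varphi\circ\Phi_s)=\sum_k v_k\partial_k(\varphi\circ\Phi_s)$ with
$v=(D\Phi_s)^{-1}(\Phi-\tilde\Phi)$. Moreover,
$\abs{v_k}+\abs{\partial_kv_k}\leq C\epsilon2^{-\abs{k-j}}$.
Hence~\eqref{eq:ibp} gives
$\norm{\Phi_*f-\tilde\Phi_*f}_{L^1}\leq C\epsilon\norm{f}_j$. Replacing $\Phi$
with $\tilde\Phi$ at one time after the other, and using~\eqref{eq:LY}, we get
\[
  \sum_{\mathbf a}\norm{P_{\mathbf a}f-\tilde P_{\mathbf a}f}_{L^1}\leq CN\epsilon\norm{f}_j.
\]

Now erase the symbols at the site $j$. In other words, for an array $\mathbf b$
indexed by $(\Lambda\setminus\{j\})\times[0,N)$, let $P_{\mathbf b}$ be the sum
of the $P_{\mathbf a}$ over all $\mathbf a$ extending $\mathbf b$. The operator
$\tilde P_{\mathbf b}$ is the tensor product of $P_\tau^N$, acting on $x_j$, and
of an operator acting on the other coordinates. Since $\int f\dd x_j=0$, this
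gives
$\sum_{\mathbf b}\norm{\tilde P_{\mathbf b}f}_{L^1}\leq C\alpha^N\var_jf$, and
therefore
\[
  \sum_{\mathbf b}\norm{P_{\mathbf b}f}_{L^1}\leq C(\alpha^N+N\epsilon)\norm{f}_j,
  \qquad \sum_{\mathbf b}\norm{P_{\mathbf b}f}_{j}\leq C\norm{f}_j.
\]

Run the dynamics for $N$ more steps, and erase all the symbols in
$Q\times[0,2N)$, where $Q=\{i\in\Lambda:\abs{i-j}\leq 2rN\}$. We obtain
functions $f_{\mathbf c}$, indexed by the remaining symbols. By~\eqref{eq:LY},
they satisfy
$\sum_{\mathbf c}\norm{f_{\mathbf c}}_j\leq C(\alpha^N+N\epsilon)\norm{f}_j$.
Up to time $2N$, the coordinates outside $Q$ do not depend on $x_j$. Hence,
each $f_{\mathbf c}$ has zero integral with respect to the coordinates in $Q$.
Decomposing it as in~\eqref{eq:telescope}, we find
\[
  \sum_{\mathbf c}\sum_{i\in Q}\norm{f_{\mathbf c,i}}_i\leq CN^d\theta^{-2rN}(\alpha^N+N\epsilon)\norm{f}_j\leq\tfrac12\norm{f}_j,
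\]
if $N$ is fixed large enough and then $\epsilon$ is small enough.

Freezing the symbols of $H$ in $Q\times[0,2N)$ changes $\int Hf$ by at most
$\norm{f}_{L^1}\sum_{Q\times[0,2N)}L_u$. What remains is
$\sum_{\mathbf c,i}\int H_{\mathbf c}f_{\mathbf c,i}$, where $H_{\mathbf c}$ is
a symbolic function with constants $L_{\cdot,2N+\cdot}$. We repeat the argument
on each term, until no symbol is left. This bounds $\abs{\int Hf}$ by
$\norm{f}_j\sum_{k\geq0}2^{-k}S_k$, where $S_k$ is the sum of the $L_{i,s}$ over
$2kN\leq s<2(k+1)N$ and $\abs{i-j}\leq2rN(k+1)$. The lemma follows.
\end{proof}

A \emph{box} is a product $B=\prod_{j\in\Lambda}B_j$ of arcs of $\R/\Z$, which
we identify with $[0,1)$. Let $\nu_B$ be the uniform probability measure on
$B$. We shall use Lemma~\ref{lem:memory} in the following form, where the
lengths of the sides only appear with a small exponent.

\begin{lem}
\label{lem:box}
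Fix $\kappa\in(0,1)$. For all boxes $B$, $B'$ and all symbolic functions $H$,
\[
  \abs{\nu_B(H)-\nu_{B'}(H)}\leq C\sum_{k\,:\,B_k\neq B'_k}
  \Bigl(\sum_{i,s}L_{i,s}e^{-c(\abs{i-k}+s)}\Bigr)
  \Bigl(\sum_ie^{-c\abs{i-k}}\min(\abs{B_i},\abs{B_i'})^{-\kappa}\Bigr).
\]
\end{lem}

\begin{proof}
Changing one side at a time, we may assume that the boxes differ only at $k$.
The density $f$ of $\nu_B-\nu_{B'}$ then satisfies $\int f\dd x_k=0$,
$\norm{f}_{L^1}\leq2$ and $\var_if\leq C/\min(\abs{B_i},\abs{B'_i})$. Freeze the
symbols $(i,s)$ for which $\norm{f}_ke^{-c(\abs{i-k}+s)}>1$, and apply
Lemma~\ref{lem:memory} to the resulting function. This gives
\[
  \Bigl\lvert\int Hf\Bigr\rvert\leq C\sum_{i,s}L_{i,s}\min\bigl(1,\norm{f}_ke^{-c(\abs{i-k}+s)}\bigr).
\]
We conclude using $\min(1,x)\leq x^\kappa$ and the subadditivity of
$x\mapsto x^\kappa$.
\end{proof}

Our last tool is a variant of~\eqref{eq:mcd} with random influences.

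\begin{lem}
\label{lem:mart}
Let $(Y_j)_{j\in\Lambda}$ be independent, and let $b_j=b_j(Y_j)\in[0,1]$.
Assume that, whenever $Y$ and $Y'$ differ only at $j$,
\[
  \abs{F(Y)-F(Y')}\leq C\sum_ie^{-c\abs{i-j}}\bigl(b_i(Y_i)+b_i(Y'_i)\bigr).
\]
Then $\log\E\, e^{F-\E F}\leq C'\sum_j\E b_j^2$, where $C'$ only depends on
$C$, $c$ and $d$.
\end{lem}

\begin{proof}
Order $\Lambda$, and write $F-\E F$ as the sum of its martingale increments
$D_j$. We have $\abs{D_j}\leq C\sum_ie^{-c\abs{i-j}}(b_i+\E b_i)$. Hence, by the
Cauchy--Schwarz inequality,
\[
  V:=\sum_j\bigl(D_j^2+\E(D_j^2\mid Y_i,\ i<j)\bigr)\leq C\sum_i(b_i^2+\E b_i^2).
\]
As in~\cite{BT}, the inequality $e^{x-x^2/2}\leq1+x+x^2/2$ and successive
conditioning give $\E\, e^{2(F-\E F)-2V}\leq1$. Thus
$\E\, e^{F-\E F}\leq(\E\, e^{2V})^{1/2}$. The $b_i$ are independent and bounded
by $1$, so this is at most $\exp(C'\sum\E b_i^2)$.
\end{proof}

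\bigskip

We turn to Theorem~\ref{thm:main}. The tail bound follows from~\eqref{eq:main},
applied to the multiples of $K$. In the first three steps, we
reduce~\eqref{eq:main} to an induction on boxes. The main argument is in the
fourth step, and the last two steps close the induction.

\medskip

\emph{First step: It is enough to treat symbolic functions, in finite volume
and under Lebesgue measure.}

Consider two orbits of the infinite lattice, and put
$\varrho_u=\varrho(X_u,X'_u)$. If they have the same symbol at $u=(j,t)$, then
\[
  \varrho_u\leq\tfrac12\abs{\tau X_u-\tau X'_u}
  \leq\tfrac12\varrho_{j,t+1}+C\epsilon\max_{\abs{i-j}\leq r}\varrho_{i,t}
  \leq\tfrac34\max_{\abs{v-u}\leq r}\varrho_v.
\]
Iterating, we get $\varrho_u\leq C\sum_ve^{-c\abs{u-v}}\one_{a_v\neq a'_v}$.
So, on orbits, $K$ is $1$-Lipschitz for the distance
$\sum_v L'_v\one_{a_v\neq a'_v}$, where $L'_v=C\sum_ue^{-c\abs{u-v}}L_u$. These
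weights are summable, and $\sum (L'_v)^2\leq C\sum L_u^2$. Extend $K$ to a
$1$-Lipschitz function of all arrays of symbols, and freeze all but finitely
many of them. This shows that $K$ is a uniform limit of symbolic functions with
constants $L'_v$.

Let now $K$ be symbolic. For a large finite set $\Lambda$, its value does not
change if the coordinates outside $\Lambda$ are held at $0$ at all times. This
defines a lattice on $[0,1]^\Lambda$ with the same range and strength.

It remains to pass from $\Leb$ to $\mu$. Choose $\Lambda$ adapted to
$K\circ T^m$, and let $f$ be the density of the marginal of $\mu$ on $\Lambda$.
Decompose $f-1$ as in~\eqref{eq:telescope}, and apply Lemma~\ref{lem:memory} to
each term. By invariance of $\mu$, we get
$\abs{\mu(K)-\Leb(K\circ T^m)}\leq Ce^{-cm}\sum L_u$. The function $e^K$ is
symbolic as well, so $\Leb(e^K\circ T^m)\to\mu(e^K)$. It now suffices to
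apply~\eqref{eq:main} to $K\circ T^m$ under $\Leb$, and to let $m$ tend to
infinity.

\medskip

\emph{Second step: For any fixed $L_*>0$, we may assume that all $L_u$ are at
most $L_*$.}

As in~\cite{DG}, freeze the symbols with $L_u>L_*$. This changes $K$ by at most
$L_*^{-1}\sum L_u^2$, which only adds $2/L_*$ to $M_0$.

\medskip

From now on, $K$ is a nonconstant symbolic function on $[0,1]^\Lambda$, which
depends on the times $t<n$ and has constants $L_u\leq L_*$. Fix $\beta\in(0,1)$
with $2\lambda^{-\beta}<1$, and let $\kappa=\beta/8$. Fix also numbers
\[
  \lambda^{-\beta}A<A_3<A_2<A_1\qquad\text{with}\qquad 2A_1+2<A.
\]
We denote by $C_0$ constants that depend only on $d$, $\beta$ and $A$. The other
parameters are chosen in the following order:
\begin{itemize}
\item a large $\gamma\geq1$, and an integer $\Gamma$ with $2^\Gamma\geq e^{2\gamma}$;
\item a small negative power of two $\zeta$;
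\item a small length $\ell_0$, and the strength $\epsilon_*$;
\item a small rate $\omega>0$, and finally $L_*$.
\end{itemize}
The constants $C$ may depend on these parameters. The finitely many decay rates
$c$ that occur below are independent of $\omega$, and we take $\omega$ much
smaller than all of them.

Define
\[
  \delta_u=\sum_ve^{-\omega\abs{u-v}}L_v^2,\qquad
  \lmin_u=\delta_u^{1/\beta},\qquad \Delta_t=\sum_{j\in\Lambda}\delta_{j,t}.
\]
Then $\delta_u\leq e^{\omega\abs{u-v}}\delta_v$ and
$\sum_t\Delta_t\leq C\sum L_u^2$. We take $L_*$ so small that
$\lmin_u\leq\ell_0/2$ for all $u$. The number $\lmin_u$ is the scale below which
we shall not look.

When the time $t$ is fixed, we drop it from $\delta_{j,t}$ and $\lmin_{j,t}$. A
box $B$ with side lengths $\ell_j$ is \emph{admissible at time $t$} if
$\ell_j\geq\lmin_j$ for all $j$. In this case, set
$z_j=\delta_j\ell_j^{-\beta}\leq1$ and
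\[
  \Theta_a(B)=\sum_j\log(1+az_j),\qquad Z(B)=\sum_jz_j,\qquad
  \boE(B)=\sum_j\delta_j\ell_j^{-3\beta/4}.
\]
If $a<a'$, there is $\epsilon'>0$, depending only on $a$ and $a'$, such that for
every constant $C$ and some $C'$,
\begin{equation}
\label{eq:absorb}
  \Theta_a(B)+\epsilon'Z(B)+C\boE(B)\leq\Theta_{a'}(B)+C'\Delta_t.
\end{equation}
Indeed, $\log(1+a'z)-\log(1+az)\geq2\epsilon'z$ on $[0,1]$ for a suitable
$\epsilon'$, while $C\ell^{-3\beta/4}\leq\epsilon'\ell^{-\beta}+C'$.

A \emph{test function at time $t$} is a function
$H(x)=K(\mathbf a,(a_{j,s}(x))_{j\in\Lambda,\,s\geq 0})$, where a fixed array
$\mathbf a$ fills the times before $t$ and the symbols of $x$ fill the later
ones. Put
\[
  \boD_t(B)=\max_H\bigl(\log\nu_B(e^H)-\nu_B(H)\bigr),
\]
the maximum being over the test functions at time $t$.

\medskip

\emph{Third step: It is enough to show that, for all $t\leq n$ and all boxes
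admissible at time $t$,
\begin{equation}
\label{eq:induction}
  \boD_t(B)\leq\Theta_A(B)+R_t,\qquad\text{where }R_t=M_1\sum_{s=t}^{n-1}\Delta_s,
\end{equation}
for some constant $M_1$.}

Indeed, take $t=0$ and $B=[0,1)^\Lambda$. The right hand side is then at most
$A\Delta_0+R_0\leq C\sum L_u^2$, and this is~\eqref{eq:main}.

We prove~\eqref{eq:induction} by backward induction. It is clear for $t=n$, as
$\boD_n=0$. Fix $t<n$ and assume that it holds at time $t+1$. None of the
constants $C$ below depends on $M_1$.

Let us first record how Lemma~\ref{lem:box} will be used. Let $H$ be a test
function at time $t$ or $t+1$, and write $h(B)=\nu_B(H)$. Consider two random
boxes $B'$, $B''$ and random numbers $s_i\in(0,1]$ such that
\begin{equation}
\label{eq:profile}
  \min(\abs{B'_k},\abs{B''_k})\geq\zeta\min_is_i\,e^{\abs{i-k}}\qquad\text{for all }k.
\end{equation}
Put $\sigma_i=\norm{s_i^{-\kappa}}_{L^2}\geq1$. The factor involving $L$ in
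Lemma~\ref{lem:box} is at most $C\sqrt{\delta_k}$. Hence, by the
Cauchy--Schwarz inequality and the slow variation of $\delta$,
\[
  \E\abs{h(B')-h(B'')}\leq C\sum_{k,i}\Pbb(B'_k\neq B''_k)^{1/2}\,e^{-c\abs{i-k}}\sqrt{\delta_i}\,\sigma_i.
\]
We need two special cases.
\begin{enumerate}
\item[(a)] If there is a site $j$ such that
$\Pbb(B'_k\neq B''_k)\leq C\sum_ie^{-c(\abs{i-j}+\abs{i-k})}\sigma_i$ for all
$k$, then
\[
  \E\abs{h(B')-h(B'')}\leq C\sum_ie^{-c\abs{i-j}}\sqrt{\delta_i}\,\sigma_i^2.
\]
\item[(b)] Let $B$ be an admissible box, with its numbers $\ell_i$ and $z_i$. If
$\sigma_i\leq C\ell_i^{-\kappa}$ for all $i$ and
$\Pbb(B'_k\neq B''_k)\leq C\sum_ie^{-c\abs{i-k}}z_i$ for all $k$, then
$\E\abs{h(B')-h(B'')}\leq C\boE(B)$.
\end{enumerate}
For (a), sum over $k$ and use
$\sigma_i\sigma_{i'}\leq\sigma_i^2+\sigma_{i'}^2$. For (b), use
$\ell_{i'}^{-\beta/2}\ell_i^{-\kappa}\leq\ell_{i'}^{-3\beta/4}+\ell_i^{-3\beta/4}$.

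The estimate (a), which applies in particular to deterministic boxes, gives the
hypothesis of Lemma~\ref{lem:mart} with $b_i=\sqrt{\delta_i}\,s_i^{-2\kappa}$.
Note that
\begin{equation}
\label{eq:b}
  s_i\geq\lmin_i\ \text{ and }\ \E s_i^{-4\kappa}\leq C\ell_i^{-4\kappa}\ \text{ for all }i
  \quad\Longrightarrow\quad b_i\leq1\ \text{ and }\ \sum_i\E b_i^2\leq C\boE(B).
\end{equation}

Call a box \emph{small} if each of its sides has length at most $\ell_0$ and
lies in one of the $J_a$. Call it \emph{balanced} if
$\ell_i\leq2e^{\gamma\abs{i-j}}\ell_j$ for all $i$ and $j$.

\medskip

\emph{Fourth step: If $B$ is admissible at time $t$, small and balanced, then
\begin{equation}
\label{eq:step4}
  \boD_t(B)\leq\Theta_{A_2}(B)+R_{t+1}+C\Delta_t.
\end{equation}}

The current symbols are constant on $B$. Hence, on $B$, a test function at time
$t$ has the form $H\circ T$, where $H$ is a test function at time $t+1$. We are
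going to dominate $T_*\nu_B$ by a mixture of measures $\nu_{B'}$.

Let $\bar x$ be the lower corner of $B$. Using the extensions of the relevant
branches of $\tau$, define $\Psi$ on $[0,1]^\Lambda$ by
\[
  T\bigl(\bar x+(\ell_i\xi_i)_i\bigr)_j=T(\bar x)_j+\tau'(\bar x_j)\,\ell_j\,\Psi_j(\xi).
\]
As $B$ is small and balanced, $\Psi_j(\xi)-\xi_j$ has range $r$ and $C^2$ norm
at most $C(\ell_0+\epsilon e^{\gamma r})$, where $C$ depends only on $\tau$,
$d$ and $r$. Extend $\Psi$ to $\R^\Lambda$. We work in the coordinates
$y=\Psi(\xi)\in[-1,2)^\Lambda$. A product of intervals in these coordinates
gives a box in the original ones, after reduction modulo $1$; its $j$-th side
is multiplied by $\abs{\tau'(\bar x_j)}\ell_j\geq\lambda\ell_j$.

Let $\psi_j=(\log D\Psi)_{jj}$, so that $\det D\Psi=e^{\sum\psi_j}$. The density
of $T_*\nu_B$ in the coordinates $y$ is $\prod_j\phi_j$, where
\[
  \phi_j(y)=e^{-\psi_j(\xi)}\one_{[0,1]}(\xi_j).
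\]

For $m\geq1$, an \emph{interval of level $m$} is a half-open dyadic interval of
length $\zeta2^{-m}$. The \emph{$(j,m)$-cell} of $y$ is the set of
$y'\in[-1,2)^\Lambda$ such that $y'_i$ and $y_i$ lie in the same interval of
level $m-\Gamma\abs{i-j}$, for every $i$ for which this number is positive. If
$\ell_0$ and $\epsilon_*$ are small enough, then
\begin{equation}
\label{eq:osc}
\begin{gathered}
  \abs{y_j-\xi_j}\leq\zeta/2,\qquad\abs{\psi_j}\leq\zeta/2,\\
  \text{and $\xi_j$, $\psi_j(\xi)$ oscillate by at most $2\zeta2^{-m}$ on every $(j,m)$-cell.}
\end{gathered}
\end{equation}
Indeed, by~\eqref{eq:neumann}, the derivatives of $\xi_j-y_j$ and of
$\psi_j(\xi)$ with respect to $y_i$ are at most $\eta'4^{-\Gamma\abs{i-j}}$, with
$\eta'$ as small as we like. On a $(j,m)$-cell, $y_i$ varies by at most
$3\cdot2^{\Gamma\abs{i-j}-m}$, and $y_j$ by at most $\zeta2^{-m}$.

We approximate $\phi_j$ from below, in the spirit of Kalikow's
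decomposition~\cite{Kal}. Put $\phi_j^{-1}=0$ and
$\phi_j^0=(1-\zeta)\one_{[\zeta,1-\zeta)}(y_j)$. For $m\geq1$, let $\phi_j^m$ be
the infimum of $\phi_j$ on the $(j,m)$-cell. By~\eqref{eq:osc}, $\phi_j^m$
increases with $m$ and tends to $\phi_j$ almost everywhere.

Let $N_j$ be the largest $m\geq1$ such that $\zeta2^{-m}\ell_j\geq\lmin_j$, or
$0$ if there is none. This is the level at which we interrupt the
approximation. Put $p_j=4\zeta2^{-N_j}$, so that
\begin{equation}
\label{eq:p}
  p_j\leq\min(4\zeta,8\lmin_j/\ell_j)\leq8\zeta^{1-\beta}z_j.
\end{equation}
Set $\bar\phi_j^m=\phi_j^m$ for $m<N_j$. If $N_j\geq1$, let $\bar\phi_j^{N_j}$
be the supremum of $\phi_j$ on the $(j,N_j)$-cell. If $N_j=0$, let
$\bar\phi_j^0=(1+\zeta)\one_{[-\zeta,1+\zeta)}(y_j)$. In both cases,
\eqref{eq:osc} gives
\begin{equation}
\label{eq:upper}
  \phi_j\leq\bar\phi_j^{N_j}\leq(1+p_j)\,e^{-\psi_j(\xi)}\one_{[-p_j,1+p_j]}(\xi_j).
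\end{equation}
Therefore $\prod_j\phi_j\leq\sum_{\mathbf m}G_{\mathbf m}$, where
$\mathbf m=(m_j)$ runs over $\prod_j\{0,\dotsc,N_j\}$ and
\[
  G_{\mathbf m}=\prod_j\bigl(\bar\phi_j^{m_j}-\bar\phi_j^{m_j-1}\bigr)\geq0.
\]

Given $\mathbf m$, let $n_k=\max_j(m_j-\Gamma\abs{j-k})$. Define a box
$B'(y,\mathbf m)$ as follows. If $n_k\geq1$, its $k$-th side is the interval of
level $n_k$ containing $y_k$. If $n_k=0$, this side is the support of
$\bar\phi_k^0$, that is, $[\zeta,1-\zeta)$ or $[-\zeta,1+\zeta)$. For fixed
$\mathbf m$, these boxes are pairwise equal or disjoint. The function
$G_{\mathbf m}$ is constant on each of them, and vanishes outside their union.

We now choose $(y,\mathbf m)$ at random. Let $\xi_j$ be uniform on
$[-p_j,1+p_j]$ and $U_j$ uniform on $[0,1+p_j]$, all independent, and let
$y=\Psi(\xi)$. Let $m_j$ be the first $m\in[0,N_j)$ such that
\begin{equation}
\label{eq:stop}
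  U_j\leq\phi_j^m(y)\,e^{\psi_j(\xi)},
\end{equation}
or $N_j$ if there is none. By~\eqref{eq:upper}, the density of $(y,\mathbf m)$
is at least $G_{\mathbf m}(y)/w$, where $w=\prod_j(1+2p_j)(1+p_j)$. Writing
$B'=B'(y,\mathbf m)$ and using~\eqref{eq:p}, we get
\begin{equation}
\label{eq:dom}
  T_*\nu_B\leq w\,\E\,\nu_{B'},\qquad\log w\leq C_0\zeta^{1-\beta}Z(B).
\end{equation}

Let $\Pbb^0$ be the law under which all $\xi_j$ and $U_j$ are uniform on
$[0,1]$. Under this law, we may also run the construction without interruption,
taking all $N_j$ infinite. It produces a box $B''$, for which the same
computation gives the identity
\begin{equation}
\label{eq:exact}
  T_*\nu_B=\E^0\nu_{B''}.
\end{equation}
Thus $B''$ is the exact return to a good state, and $B'$ is the interrupted
one. We need three estimates on $B'$.

\smallskip

\emph{Size of $B'$.} Let $g_j$ be the first $m\geq0$ such that
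$\min(\xi_j,1-\xi_j,1-U_j)>2\zeta2^{-m}$, or $N_j$ if this is smaller. It is a
function of $(\xi_j,U_j)$. By~\eqref{eq:osc}, we have $m_j\leq g_j$. Moreover,
\begin{equation}
\label{eq:tail}
  \Pbb(g_j\geq m)\leq C_0\zeta2^{-m}\qquad\text{for }m\geq1,
\end{equation}
and the same holds under $\Pbb^0$ without interruption. Put
$s_j=\ell_j2^{-g_j}\geq\lmin_j$.

Let us measure the sides of $B'$ in the original coordinates. If $n_k=0$, then
$\abs{B'_k}\geq\lambda(1-2\zeta)\ell_k$. Otherwise, $n_k=m_j-\Gamma\abs{j-k}$
for some $j$ with $g_j\geq1$. Since $B$ is balanced and
$2^\Gamma\geq e^{2\gamma}$, we then have
\[
  \abs{B'_k}\geq\lambda\ell_k\zeta2^{\Gamma\abs{j-k}-g_j}\geq\tfrac\lambda2\,\zeta s_j\,e^{\gamma\abs{j-k}},
  \qquad\text{with }\zeta s_j\geq\lmin_j.
\]
These bounds give~\eqref{eq:profile}. As $\lambda>2$, they also show that $B'$
is admissible at time $t+1$, if $\zeta$ and $\omega$ are small. Denote by $z'_k$
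the numbers attached to $B'$ at time $t+1$, and let
$\chi_j=\one_{g_j\geq1}(\zeta2^{-g_j})^{-\beta}$. The same bounds yield
\[
  Az'_k\leq A_3z_k+A\sum_je^{-\beta\gamma\abs{j-k}/2}z_j\chi_j.
\]
Hence $\Theta_A(B')\leq\Theta_{A_3}(B)+C_0\sum_jz_j\chi_j$. The variables
$z_j\chi_j$ are independent and bounded by $1$, and
$\E\chi_j\leq C_0\zeta^{1-\beta}$ by~\eqref{eq:tail}. It follows that
\begin{equation}
\label{eq:size}
  \tfrac12\log\E\, e^{2\Theta_A(B')}\leq\Theta_{A_3}(B)+C_0\zeta^{1-\beta}Z(B).
\end{equation}

\smallskip

\emph{Fluctuations of $F=h(B')$.} Write $\E_U$ and $\Pbb_U$ for integration
with respect to $U$ alone, and let $\bar F(\xi)=\E_UF$. The side $B'_k$ is
determined by $y_k$ and $n_k$, and $m_i$ can affect $n_k$ only if
$g_i\geq\abs{i-k}$. Note also that
$\one_{g_i\geq m}\leq2^{-\kappa m}s_i^{-\kappa}$. When we compare two
configurations, we use for each $i$ the larger of the two values of $g_i$.

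Modifying $U_j$ only affects $m_j$. So the estimate (a) applies to the two
resulting boxes. For fixed $\xi$, Lemma~\ref{lem:mart} therefore applies to
$F$, with $b_i=\sqrt{\delta_i}\,s_i^{-2\kappa}$.

Modifying $\xi_j$ only affects the $y_k$ with $\abs{k-j}\leq r$. Consider a site
$i$ with $\abs{i-j}>r+g_i$. Its cells of levels $m\leq g_i$ are unchanged. Thus
$m_i$ can change only if $U_i$ lies between the old and the new value of one of
the thresholds in~\eqref{eq:stop}, with $m\leq\abs{i-j}$.
By~\eqref{eq:neumann}, each of these thresholds moves by at most
$Ce^{-c\abs{i-j}}$. Writing $\sigma_i^2=\E_Us_i^{-2\kappa}$, we deduce that, for
every $i$,
\[
  \Pbb_U(m_i\text{ changes})\leq\Pbb_U(g_i\geq\abs{i-j}-r)+Ce^{-c\abs{i-j}}\leq Ce^{-c\abs{i-j}}\sigma_i.
\]
We also have $\Pbb_U(g_i\geq\abs{i-k})\leq e^{-c\abs{i-k}}\sigma_i$. Taking the
geometric mean of these two bounds and summing over $i$, we get the hypothesis
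of (a) under $\Pbb_U$. Hence, Lemma~\ref{lem:mart} applies to $\bar F$, with
$\E_Ub_i$ in place of $b_i$.

By~\eqref{eq:tail}, the assumptions of~\eqref{eq:b} are satisfied. For
$\abs{p}\leq4$, we obtain $\E\, e^{p(\bar F-\E F)}\leq e^{C\boE(B)}$ and
\[
  \E\, e^{p(F-\bar F)}\leq\E\exp\Bigl(C\sum_i\E_Ub_i^2\Bigr)\leq e^{C\boE(B)},
\]
where we used that the $\E_Ub_i^2$ are independent and bounded by $1$. The
Cauchy--Schwarz inequality now gives
\begin{equation}
\label{eq:fluct}
  \log\E\, e^{p(F-\E F)}\leq C\boE(B)\qquad\text{for }\abs{p}\leq2.
\end{equation}

\smallskip

\emph{Mean of $F$.} We have $\Pbb^0\leq w\Pbb$. So Jensen's inequality
and~\eqref{eq:fluct}, with $p=\pm1$, give $\abs{\E^0F-\E F}\leq\log w+C\boE(B)$.
Under $\Pbb^0$, the sides $B'_k$ and $B''_k$ can differ only if $N_k=0$, or if
the uninterrupted $g_j$ exceeds both $N_j$ and $\abs{j-k}$ for some $j$.
By~\eqref{eq:tail}, and since $2^{-\beta N_j}\leq Cz_j$,
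\[
  \Pbb^0(B'_k\neq B''_k)\leq C\sum_j\min(2^{-N_j},2^{-\abs{j-k}})\leq C\sum_j2^{-(1-\beta)\abs{j-k}}z_j.
\]
We can thus apply (b), defining $s_j$ from the uninterrupted $g_j$. Together
with~\eqref{eq:exact}, this gives
\begin{equation}
\label{eq:mean}
  \abs{\E F-\nu_B(H\circ T)}\leq\log w+C\boE(B).
\end{equation}

\smallskip

By~\eqref{eq:dom} and the induction hypothesis,
\[
  \nu_B(e^{H\circ T})\leq w\,e^{R_{t+1}}\,\E\, e^{F+\Theta_A(B')}.
\]
Apply the Cauchy--Schwarz inequality, and then \eqref{eq:size},
\eqref{eq:fluct} and~\eqref{eq:mean}. We obtain
\[
  \boD_t(B)\leq R_{t+1}+\Theta_{A_3}(B)+C_0\zeta^{1-\beta}Z(B)+C\boE(B).
\]
If $\zeta$ is small enough, \eqref{eq:absorb} turns this
into~\eqref{eq:step4}.

\medskip

\emph{Fifth step: If $B$ is admissible at time $t$ and small, then
\begin{equation}
\label{eq:step5}
  \boD_t(B)\leq\Theta_{A_1}(B)+R_{t+1}+C\Delta_t.
\end{equation}}

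Let $\ell^*_k=\min_i\ell_ie^{\gamma\abs{i-k}}$. Divide $B_k$ into
$\lceil\ell_k/\ell^*_k\rceil$ equal parts, and pick one of them uniformly,
independently for each $k$. This gives a random box $B'$ with
$\nu_B=\E\,\nu_{B'}$. Its $k$-th side has a deterministic length in
$[\ell^*_k/2,\ell^*_k]$, equal to $\ell_k$ if $\ell^*_k=\ell_k$. It follows that
$B'$ is balanced. For large $\gamma$, it is also admissible at time $t$, with
\[
  z'_k\leq z_k+2\sum_{i\neq k}e^{-\beta\gamma\abs{i-k}/2}z_i.
\]
Hence $\Theta_{A_2}(B')\leq\Theta_{A_2}(B)+\epsilon'Z(B)$, where $\epsilon'$
tends to $0$ as $\gamma\to\infty$.

Let $H$ be a test function at time $t$. By (a) and~\eqref{eq:b} with
$s_i=\ell_i$, Lemma~\ref{lem:mart} gives
$\log\E\, e^{h(B')-h(B)}\leq C\boE(B)$. Applying~\eqref{eq:step4} to $B'$, we
get
\[
  \boD_t(B)\leq\Theta_{A_2}(B)+\epsilon'Z(B)+C\boE(B)+R_{t+1}+C\Delta_t.
\]
For large $\gamma$, \eqref{eq:step5} follows from~\eqref{eq:absorb}.

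\medskip

\emph{Sixth step: Proof of~\eqref{eq:induction}.}

Let $B$ be any box admissible at time $t$. Fix a subdivision of $[0,1]$ that
refines $(J_a)$ and whose intervals have lengths in $[\ell_0/2,\ell_0]$. It cuts
$B_j$ into pieces. There are at most two of them if $\ell_j<\ell_0/2$, and at
most $C$ otherwise. Only the two extreme pieces can be shorter than $\lmin_j$.
If one is, enlarge it to length $\lmin_j$ inside its interval of the
subdivision.

We obtain intervals $I$ with $\lmin_j\leq\abs{I}\leq\ell_j$. The uniform measure
on $B_j$ is at most $\sum_I(\abs{I}/\ell_j)\nu_I$. Moreover,
$\sum_I\abs{I}/\ell_j\leq1+2z_j$, since $\lmin_j/\ell_j\leq z_j$. Give $I$ the
weight
\[
  \frac{\abs{I}}{\ell_j}\bigl(1+A_1\delta_j\abs{I}^{-\beta}\bigr)
  =\frac{\abs{I}}{\ell_j}+A_1z_j\Bigl(\frac{\abs{I}}{\ell_j}\Bigr)^{1-\beta}.
\]
If $\ell_j\geq\ell_0/2$, then $z_j\leq C\delta_j$. So, in both cases, the total
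weight satisfies
\begin{equation}
\label{eq:W}
  W_j\leq1+(2A_1+2)z_j+C\delta_j.
\end{equation}

Choose the sides of a box $B'$ independently, with probabilities proportional to
these weights. This box is small and admissible. For a test function $H$ at time
$t$, \eqref{eq:step5} gives
\[
  \nu_B(e^H)\leq e^{R_{t+1}+C\Delta_t}\Bigl(\prod_jW_j\Bigr)\,\E\, e^{h(B')}.
\]
We have $\E\abs{B'_j}^{-4\kappa}\leq C\ell_j^{-4\kappa}$, because the number of
pieces is bounded. By (a) and~\eqref{eq:b} with $s_j=\abs{B'_j}$,
Lemma~\ref{lem:mart} gives $\log\E\, e^{h(B')-\E h(B')}\leq C\boE(B)$.

To compute the mean, let $B''$ be the box whose sides are chosen independently
among the original pieces, with probabilities proportional to their lengths.
Then $h(B)=\E h(B'')$, and again
$\E\abs{B''_j}^{-4\kappa}\leq C\ell_j^{-4\kappa}$. The pieces that had to be
enlarged have total probability at most $2z_j$, and $W_j\leq1+Cz_j$. So we can
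couple $B'$ and $B''$ in such a way that $\Pbb(B'_j\neq B''_j)\leq Cz_j$.
Applying (b) with $s_j=\min(\abs{B'_j},\abs{B''_j})$, we get
$\abs{\E h(B')-h(B)}\leq C\boE(B)$.

Combining these estimates with~\eqref{eq:W}, and then using~\eqref{eq:absorb},
we arrive at
\[
  \boD_t(B)\leq\Theta_{2A_1+2}(B)+C\boE(B)+R_{t+1}+C\Delta_t\leq\Theta_A(B)+R_{t+1}+C\Delta_t.
\]
The last constant $C$ does not depend on $M_1$, so we may take $M_1=C$. This
proves~\eqref{eq:induction} at time $t$, and Theorem~\ref{thm:main} follows.
\qed

\begin{thebibliography}{CCKR07}

\bibitem[BB04]{BBA}
J.-B. Bardet and G. Ben Arous, \emph{Spatio-temporal large deviations principle
for coupled circle maps}, Ann. Probab. \textbf{32} (2004).

\bibitem[BGK07]{BGK}
J.-B. Bardet, S. Gou\"ezel and G. Keller, \emph{Limit theorems for coupled
interval maps}, Stoch. Dyn. \textbf{7} (2007).

\bibitem[BK96]{BrK}
J. Bricmont and A. Kupiainen, \emph{High temperature expansions and dynamical
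systems}, Comm. Math. Phys. \textbf{178} (1996).

\bibitem[BK06]{BaK}
J.-B. Bardet and G. Keller, \emph{Phase transitions in a piecewise expanding
coupled map lattice with linear nearest neighbour coupling}, Nonlinearity
\textbf{19} (2006).

\bibitem[BS88]{BS}
L. A. Bunimovich and Ya. G. Sinai, \emph{Spacetime chaos in coupled map
lattices}, Nonlinearity \textbf{1} (1988).

\bibitem[BT08]{BT}
B. Bercu and A. Touati, \emph{Exponential inequalities for self-normalized
martingales with applications}, Ann. Appl. Probab. \textbf{18} (2008).

\bibitem[CCKR07]{CCKR}
J.-R. Chazottes, P. Collet, C. K\"ulske and F. Redig, \emph{Concentration
inequalities for random fields via coupling}, Probab. Theory Related Fields
\textbf{137} (2007).

\bibitem[CG12]{CG}
J.-R. Chazottes and S. Gou\"ezel, \emph{Optimal concentration inequalities for
dynamical systems}, Comm. Math. Phys. \textbf{316} (2012).

\bibitem[CGT26]{CGT}
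J.-R. Chazottes, S. Gallo and D. Takahashi, \emph{Finitary coding and Gaussian
concentration for random fields}, arXiv:2602.14618.

\bibitem[Cha12]{Cha}
J.-R. Chazottes, \emph{Fluctuations of observables in dynamical systems: from
limit theorems to concentration inequalities}, arXiv:1201.3833.

\bibitem[CM06]{CM}
N. Chernov and R. Markarian, \emph{Chaotic billiards}, Mathematical Surveys and
Monographs, vol. 127, American Mathematical Society, 2006.

\bibitem[CMS02]{CMS}
P. Collet, S. Mart\'inez and B. Schmitt, \emph{Exponential inequalities for
dynamical measures of expanding maps of the interval}, Probab. Theory Related
Fields \textbf{123} (2002).

\bibitem[DG15]{DG}
J. Dedecker and S. Gou\"ezel, \emph{Subgaussian concentration inequalities for
geometrically ergodic Markov chains}, Electron. Commun. Probab. \textbf{20}
(2015).

\bibitem[HK82]{HK}
F. Hofbauer and G. Keller, \emph{Ergodic properties of invariant measures for
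piecewise monotonic transformations}, Math. Z. \textbf{180} (1982).

\bibitem[Kal90]{Kal}
S. Kalikow, \emph{Random Markov processes and uniform martingales}, Israel J.
Math. \textbf{71} (1990).

\bibitem[KL06]{KL}
G. Keller and C. Liverani, \emph{Uniqueness of the SRB measure for piecewise
expanding weakly coupled map lattices in any dimension}, Comm. Math. Phys.
\textbf{262} (2006).

\bibitem[K\"ul03]{Kul}
C. K\"ulske, \emph{Concentration inequalities for functions of Gibbs fields with
application to diffraction and random Gibbs measures}, Comm. Math. Phys.
\textbf{239} (2003).

\bibitem[LY73]{LY}
A. Lasota and J. A. Yorke, \emph{On the existence of invariant measures for
piecewise monotonic transformations}, Trans. Amer. Math. Soc. \textbf{186}
(1973).

\bibitem[McD89]{McD}
C. McDiarmid, \emph{On the method of bounded differences}, Surveys in
combinatorics, London Math. Soc. Lecture Note Ser., vol. 141, Cambridge
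University Press, 1989.

\end{thebibliography}

\end{document}
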